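# Tight Competitive Ratios for AoI Minimization over Adversarial Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a downlink in which $N$ mobile users receive status updates and an adversary chooses all channel states and user locations. An online scheduler, which does not see the current channel states, is compared with a clairvoyant one. The optimal competitive ratio was known to lie between $\Omega(N)$ and $O(N^2)$ for the summed age of information (AoI), and between $\Omega(N/\ln N)$ and $O(N)$ for the maximum AoI. We close both gaps. For deterministic policies the two ratios are exactly $N^2$ and $2N-1$. For randomized policies that learn the channel states after each slot, they are $(\frac12+o(1))N$ and $(2+o(1))N/\ln N$. For randomized policies that receive only acknowledgments, both ratios are $\Theta(N)$.

## I. Introduction

The age of information [1] at a receiver is the time since the generation of the newest update it holds. Scheduling for AoI has mostly been studied over channels with stationary statistics, where simple policies come within a constant factor of the optimum [2]. These guarantees do not cover links that are blocked or jammed in an unpredictable way.

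Banerjee, Bhattacharjee and Sinha [3] introduced an adversarial model for such links. For the summed AoI, they showed that serving the oldest user is $O(N^2)$-competitive and that every policy has ratio at least $\frac N2+\frac1{2N}$. They posed the problem of tightening this gap. Bhattacharjee and Sinha [4] added adversarial mobility and studied the maximum AoI, with an upper bound of $2N$ and a lower bound of $\Omega(N/\ln N)$. The upper bound for the summed AoI in the journal version [5] is $2N^2$. To our knowledge, none of these bounds has been improved.

Other work changes the model. In [6] the scheduler sees the current channel states, and constant ratios are proved for two and three users. In [7] the adversary has a jamming budget and the objective is the age itself. That paper analyzes uniformly random scheduling and observes that deterministic schedules are easy to jam.

In this work we return to the model of [3]–[5], and we make three contributions.

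First, we determine the deterministic ratios exactly, for every $N$. In particular, no deterministic policy can close the gaps from above.

Second, we determine the randomized ratios, including their leading constants, when past channel states are reported to the scheduler. The new policies improve the best known guarantees by factors of order $N$ for the summed AoI and $\ln N$ for the maximum AoI.

Finally, we show that acknowledgments alone give ratio $\Theta(N)$ for both costs, and that they cannot attain either of the ratios available with channel reports.

Our upper bounds cut time into frames and compare both schedulers with the sum of the squared frame lengths, as the super-interval argument of [3], [4] does. The main new step is to define the frames from the channel sequence alone, so that a frame certifies a large offline cost and also allows many online deliveries. We use multiplicative weights [9] and a marking step with negative correlation, of the kind used in online matching [10]. The randomized converses use the card-guessing scores of Diaconis and Graham [8]. Everything we need is proved below.

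*Notation:* We write $\langle x\rangle=x(x+1)/2$ and $H_N=\sum_{i\le N}1/i$. The set of slots $r,\dots,t-1$ is $[r,t)$. The constants in $O(\cdot)$ are absolute, and those in $O_\varepsilon(\cdot)$ may depend on $\varepsilon$.

## II. Problem Formulation

There are $N\ge2$ users. An *input* specifies, for each slot $t=1,\dots,T$, a partition of the users into *cells* and a set $G_t$ of *good* users. The remaining users are *bad*. In each slot the scheduler selects at most one user per cell. A selected user obtains a fresh update, called a *delivery*, exactly when it is good. The single-cell case is the model of [3], and the general case is that of [4].

The age $h_i(t)$ is $t$ minus the last slot before $t$ with a delivery to user $i$, or $t$ if there is no such slot. Equivalently,

$$h_i(t)=\#\{r:1\le r\le t,\ \text{no delivery to } i \text{ in }[r,t)\}.\tag{1}$$

The two costs are

$$J_{\rm sum}=\sum_{t=1}^T\sum_{i=1}^N h_i(t),\qquad J_{\max}=\sum_{t=1}^T\max_i h_i(t).$$

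Their minima over all offline schedules are $J^*_{\rm sum}$ and $J^*_{\max}$. We write $h_i^*(t)$ for the ages under a fixed offline schedule that attains $J^*_{\rm sum}$.

An online policy controls all cells. It sees the current partition, but neither $G_t$ nor $T$. We distinguish two kinds of causal feedback:

- With *acknowledgments*, the policy learns after each slot which of its transmissions were delivered.
- With *delayed channel state information (CSI)*, it learns the whole set $G_t$ after slot $t$.

The policies of [3], [4] use only acknowledgments, and their lower bounds hold under both kinds of feedback.

The competitive ratio of a policy is the supremum over inputs of $\mathbb E[J]/J^*$. The input does not depend on the policy's random bits. The infimum of this ratio over a class of policies is denoted by $\eta_{\rm sum}$ or $\eta_{\max}$.

## III. Main Results

All upper bounds below hold for any number of cells and any mobility. All lower bounds hold already for a single cell.

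**Theorem 1.** *For deterministic policies, under either kind of feedback, $\eta_{\rm sum}=N^2$ and $\eta_{\max}=2N-1$.*

**Theorem 2.** *For randomized policies with delayed CSI, as $N\to\infty$:*

*(i)* $\displaystyle \frac{N+1}{2}\le\eta_{\rm sum}\le\Big(\frac12+o(1)\Big)N$;

*(ii)* $\displaystyle \frac{2N}{H_N}-4\le\eta_{\max}\le(2+o(1))\frac{N}{\ln N}$.

**Theorem 3.** *For randomized policies with acknowledgments,*

$$\frac{N+1}{e-1}-4\le\eta_{\rm sum}\le2N-1,\qquad \frac{2N}{e-1}-4\le\eta_{\max}\le2N-1 .$$

Since $1/(e-1)>1/2$, delayed CSI is strictly better than acknowledgments for both costs when $N$ is large.

Sections IV–VI give the achievable schemes, and Sections VII and VIII give the converses. One lemma is proved in the Appendix.

## IV. Achievable Schemes for Theorems 1 and 3

### A. Two Counting Lemmas

Suppose the slots are cut into consecutive *frames* of lengths $D_1,D_2,\dots$. The horizon may cut the last frame short, and we call all other frames *finished*. Let $j(t)$ be the index of the frame containing $t$, and put $V=\sum_j\langle D_j\rangle$.

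**Lemma 1.** *For every $f\ge0$,*

$$\sum_{1\le r\le t\le T}f\big(j(t)-j(r)\big)\le\Big(f(0)+2\sum_{\delta\ge1}f(\delta)\Big)V .$$

*Proof.* Exactly $V$ pairs have $j(t)=j(r)$. The number of pairs with $j(t)-j(r)=\delta\ge1$ is $\sum_jD_jD_{j+\delta}\le\sum_jD_j^2\le2V$. ∎

Let $n_i(r,t)$ be the number of slots of $[r,t)$ in which user $i$ is good.

**Lemma 2.** *For $0<\rho<1$ and every user $i$,*

$$\sum_{1\le r\le t\le T}(1-\rho)^{n_i(r,t)}\le\Big(\frac2\rho-1\Big)\sum_th_i^*(t).$$

*Proof.* End a frame after each good slot of $i$. Then $n_i(r,t)=j(t)-j(r)$, and (1) gives $V\le\sum_th_i^*(t)$. Apply Lemma 1 with $f(\delta)=(1-\rho)^\delta$. ∎

### B. Deterministic Scheme

**Definition 1 (Persistent round robin).** The users take turns as the *target*, in cyclic order. The target is selected in every slot, in whichever cell it lies, until it has a delivery.

In a single cell this is the policy of [3], and the following analysis sharpens that of [3], [4].

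End a frame at each delivery to the target. The target is bad in all slots of its frame except possibly the last. Under any schedule, its age in the $x$-th slot of the frame is therefore at least $x$. Hence $J^*_{\rm sum}\ge J^*_{\max}\ge V$.

Let $a_m(t)$ be the $m$-th smallest online age at slot $t$. If $j(t)-j(r)\ge m$, then $m$ distinct users have deliveries in $[r,t)$. It follows that

$$a_m(t)\le\#\{r\le t:j(t)-j(r)\le m-1\},$$

and Lemma 1 gives $\sum_ta_m(t)\le(2m-1)V$. Taking $m=N$ yields $J_{\max}\le(2N-1)J^*_{\max}$. Summing over $m$ yields $J_{\rm sum}\le N^2J^*_{\rm sum}$. This proves the upper bounds of Theorem 1, and also the upper bound on $\eta_{\max}$ in Theorem 3.

### C. Randomized Scheme without Feedback

Let each cell select one of its users uniformly at random, independently in every slot. The probability that $i$ has no delivery in $[r,t)$ is at most $(1-1/N)^{n_i(r,t)}$. By (1) and Lemma 2, $\mathbb E[J_{\rm sum}]\le(2N-1)J^*_{\rm sum}$. This is the remaining upper bound of Theorem 3.

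## V. Achievable Scheme for Theorem 2(i)

Fix a sufficiently small $\varepsilon>0$ for which $g=1/\varepsilon$ is an integer, and let $N$ be large in terms of $\varepsilon$. We construct a policy with ratio $(\frac12+O(\varepsilon))N$. Letting $\varepsilon$ tend to zero slowly with $N$ then proves the upper bound.

The policy has two layers. A deterministic layer gives almost every user about $\varepsilon$ units of fractional service per frame. A random layer converts this service into one delivery every $g$ frames.

### A. Fractional Service

Put

$$\lambda=\frac{1-3\varepsilon}{\varepsilon},\qquad\theta=\frac{1-\varepsilon^6}{\lambda}.$$

Given frames and numbers $q_i(t)\ge0$, define the *credit* $X_i(t)$ as the sum of $q_i(s)$ over the slots $s<t$ of the current frame in which $i$ is good. User $i$ is *satisfied* in a frame if its credit after the last slot of that frame is at least $\theta$.

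**Lemma 3.** *There is a deterministic rule that computes $j(t)$ and the numbers $q_i(t)$ from the partitions up to slot $t$ and from $G_1,\dots,G_{t-1}$, with the following properties.*

*(a) Every $q_i(t)$ is at most $N^{-2/3}$, and $\sum_{i\in Q}q_i(t)\le1$ for every cell $Q$.*

*(b) In each finished frame, at most $\varepsilon^4N$ users are unsatisfied.*

*(c) $V\le(1+O(\varepsilon))\,\frac\varepsilon2\,J^*_{\rm sum}$.*

The proof is in the Appendix. For a fixed input, the frames, the credits and the satisfied users are not random.

### B. The Scheme

During frame $j$, the *backlog* is the set of users that were unsatisfied in at least one of the frames $j-g,\dots,j-1$. It has at most $\varepsilon^3N$ members. Define

$$\rho_i(t)=\frac\varepsilon N+\frac{\mathbf 1\{i\text{ is in the backlog}\}}{\varepsilon^2N},\qquad
p_i(t)=\begin{cases}\dfrac{\lambda q_i(t)}{1-\lambda X_i(t)},&X_i(t)<\theta,\\[2mm] 0,&\text{otherwise.}\end{cases}$$

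Then $\sum_i\rho_i(t)\le2\varepsilon$ and $p_i(t)\le\bar p:=\lambda\varepsilon^{-6}N^{-2/3}\le1$.

**Definition 2 (Staggered round robin).** Each user $i$ draws an offset $o_i$ uniformly from $\mathbb Z_g$, independently and once only. It is *eligible* in the frames $j\equiv o_i\pmod g$. At the start of a frame, exactly the eligible users are *pending*. Let $Z_i(t)$ be the indicator that $i$ is pending at slot $t$. The *load* of a cell $Q$ is $\sum_{i\in Q}p_i(t)Z_i(t)$. The cells use independent draws, as follows.

1. If the load is at most $1-2\varepsilon$, the cell draws at most one of the following mutually exclusive actions, over all $i\in Q$: "mark and select $i$", with probability $p_i(t)Z_i(t)$; or "select $i$", with probability $\rho_i(t)$.
2. Otherwise the cell is *overloaded*. It draws at most one action "select $i$", with probability $\rho_i(t)$ for each $i\in Q$. In addition, it marks each pending $i\in Q$ independently with probability $p_i(t)$. These marks cause no transmission.

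A user that is marked in a slot in which it is good stops being pending.

**Lemma 4.** *Suppose user $i$ is satisfied in each of $w\le g$ consecutive finished frames. The probability that it has no delivery in these frames is at most $1-w\varepsilon+2\varepsilon^6$.*

*Proof.* Consider one frame. Whatever the load, a pending user $i$ remains pending after slot $t$ with conditional probability $1-p_i(t)\mathbf 1\{i\in G_t\}$. The product of these factors telescopes, so

$$\mathbb E Z_i(t)=\varepsilon\,(1-\lambda X_i(t))$$

up to and including the first time the credit reaches $\theta$. After that time $Z_i$ does not change. A satisfied user is thus pending at the end of the frame with probability at most $\varepsilon^7$.

Given the past, the marks of two distinct users are either mutually exclusive or independent. The offsets are independent. Induction over the slots of the frame therefore gives $\mathbb E[Z_iZ_k]\le\mathbb EZ_i\,\mathbb EZ_k$ for $i\ne k$.

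The load of a cell $Q$ has mean at most $\varepsilon\lambda\sum_{i\in Q}q_i(t)\le1-3\varepsilon$. Its variance is at most $\sum_{i\in Q}p_i^2\,\mathbb EZ_i\le\bar p$. By Chebyshev's inequality, a given cell is overloaded in a given slot with probability at most $\bar p/\varepsilon^2$.

The sum of $p_i(t)$ over the good slots of $i$ in the frame is at most $\varepsilon^{-6}\lambda(\theta+N^{-2/3})\le\varepsilon^{-6}$. So the probability that $i$ is ever marked while it is good and in an overloaded cell is at most $\varepsilon^{-8}\bar p\le\varepsilon^7$.

If $i$ is eligible and neither of these two events occurs, it has a delivery. Hence, for a frame in which $i$ is satisfied, the event "eligible but without a delivery" has probability at most $2\varepsilon^7$. The probability of being eligible in none of the $w$ frames is $1-w\varepsilon$. A union bound completes the proof. ∎

### C. AoI Analysis

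For each user $i$, cut the time axis after every delivery to $i$. Each resulting interval $I$ contributes $\langle|I|\rangle$ to $J_{\rm sum}$. If $I$ begins in frame $j$, its *head* $I_1$ is the part in frames $j,\dots,j+g$, and its *tail* $I_2$ is the rest. By the AM–GM inequality,

$$\langle|I|\rangle=\langle|I_1|\rangle+\langle|I_2|\rangle+|I_1||I_2|\le(1+\varepsilon)\langle|I_1|\rangle+(1+1/\varepsilon)\langle|I_2|\rangle.\tag{2}$$

Note that $\langle|I_1|\rangle$ counts the pairs $r\le t$ in $I_1$, and likewise for $I_2$.

*1) Heads.* A pair in a head has $\delta=j(t)-j(r)\le g$ and no delivery to the user in $[r,t)$. For $\delta\ge1$, there are $\delta-1$ finished frames strictly between $j(r)$ and $j(t)$. All but $\varepsilon^3N$ users are satisfied in all of them. By Lemma 4, the expected number of users with no delivery in $[r,t)$ is at most

$$N\big(1-(\delta-1)\varepsilon+2\varepsilon^3\big).$$

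For $\delta=0$ this number is at most $N$. Lemmas 1 and 3(c) now give

$$\mathbb E\sum_{i,I}\langle|I_1|\rangle\le N(g+3)V\le\Big(\frac12+O(\varepsilon)\Big)NJ^*_{\rm sum}.\tag{3}$$

*2) Tails.* If $r\le t$ lie in one tail of user $i$, then $j(r)>g$ and the following event $E$ occurs: user $i$ has no delivery from the start of frame $j(r)-g$ through slot $t-1$. Write $n=n_i(r,t)$. There are two cases, and the input alone determines which one applies.

- Suppose $i$ is in the backlog in every slot of $[r,t)$. Then $\Pr(E)\le\big(1-\frac1{\varepsilon^2N}\big)^n$.
- Suppose $i$ is outside the backlog in some slot $t'\in[r,t)$. Then it is satisfied in the $g$ frames preceding $j(t')$, and $E$ forbids a delivery in them. Lemma 4 gives $\Pr(E)\le2\varepsilon^6$. We also have $\Pr(E)\le(1-\varepsilon/N)^n$. The geometric mean of these two bounds is at most $\sqrt2\,\varepsilon^3\big(1-\frac\varepsilon{2N}\big)^n$.

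Add the bounds for the two cases and apply Lemma 2 to each:

$$\mathbb E\sum_{i,I}\langle|I_2|\rangle\le\Big(2\varepsilon^2N+\sqrt2\,\varepsilon^3\cdot\frac{4N}\varepsilon\Big)J^*_{\rm sum}\le8\varepsilon^2NJ^*_{\rm sum}.\tag{4}$$

Combining (2)–(4) gives $\mathbb E[J_{\rm sum}]\le(\frac12+O(\varepsilon))NJ^*_{\rm sum}$, as required.

## VI. Achievable Scheme for Theorem 2(ii)

### A. Frames Defined by Matchings

Call a pair (slot, cell) a *step*. End a frame as soon as all users can be assigned to distinct steps of that frame, each user to a step in which it is present and good. The scheduler can detect this from delayed CSI.

Let $t$ be the $x$-th slot of a frame. The preceding $x-1$ slots admit no such assignment. Every schedule therefore leaves some user without a delivery in them, and has maximum age at least $x$ at slot $t$. Thus

$$J^*_{\max}\ge V.\tag{5}$$

Let $\ell=\ln N$, with $N$ large. Split the users into $g=\lceil\ell\rceil$ nonempty groups, each of size at most $\lceil N/g\rceil$.

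**Definition 3 (Grouped round robin with elimination).** The groups are *visited* in cyclic order. During a visit, $P$ is the set of members of the group that have had no delivery in this visit. The visit ends with the frame in which $P$ becomes empty. Each frame is played in one of two modes, according to the size of $P$ at its start.

1. *Persistent mode*, if $|P|\le N/\ell^3$. One fixed member of $P$ is selected throughout the frame.
2. *Elimination mode*, otherwise. Set $A=P$. In each slot, every cell $Q$ that meets $A$ independently selects a uniformly random member of $A\cap Q$. After the slot, the cells are processed one at a time in a fixed order. For cell $Q$, put $S=A\cap Q\cap G_t$ and delete $\min\{|S|,\lceil|A|/\ell\rceil\}$ members of $S$ from $A$. If $Q$ had a delivery, its recipient is among those deleted.

Every user is good at some point of a finished frame, so a finished persistent frame always has a delivery. In elimination mode, the cap on deletions prevents a single step with many good users from emptying $A$.

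**Lemma 5.** *Let $M=\ell-\ell^{2/3}$. Conditionally on any history, a finished frame in elimination mode has deliveries to at least $M$ distinct members of $P$ with probability at least $1-\gamma$, where $\gamma=\exp(-\ell^{1/3}/2+o(1))$.*

*Proof.* Call a step *capped* if part of $S$ is left in $A$. A capped step multiplies $|A|$ by at most $1-1/\ell$. So if $A$ is nonempty at the end of the frame, there were at most $\ell^2$ capped steps. For each user remaining in $A$, the step assigned to it in the definition of the frame was capped, and these steps are distinct. In all cases, then, $|A|\le\ell^2$ at the end.

Let $x_s$ be the fraction of $A$ deleted in step $s$, with $x_s=0$ if $A$ is empty. While $|A|>\ell^2$ we have $x_s\le2/\ell$, and hence $x_s\ge-(1-2/\ell)\ln(1-x_s)$. The size of $A$ falls from above $N/\ell^3$ to at most $\ell^2$. Therefore, on every sample path,

$$\sum_sx_s\ge\Lambda:=(1-2/\ell)\ln(N/\ell^5)=\ell-O(\ln\ell).$$

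Let $\xi_s$ be the indicator of a delivery in step $s$. The input and the earlier steps determine $x_s$. Processing the other cells of the same slot does not change $A\cap Q$. So, given the earlier steps, $\xi_s=1$ with probability $|S|/|A\cap Q|\ge x_s$ when $A\cap Q\neq\emptyset$, and $x_s=0$ otherwise. For $\alpha>0$, the process

$$\exp\sum_{s'\le s}\big((1-e^{-\alpha})x_{s'}-\alpha\xi_{s'}\big)$$

is thus a supermartingale. Markov's inequality gives

$$\Pr\Big(\sum_s\xi_s<M\Big)\le\exp\big(\alpha M-(\alpha-\alpha^2/2)\Lambda\big).$$

Take $\alpha=\ell^{-1/3}$. The recipients are distinct, because each is deleted from $A$ after its delivery. ∎

### B. AoI Analysis

Call a finished frame *failed* if it is in elimination mode and has fewer than $M$ deliveries. A visit contains at most $\lceil N/g\rceil/M+N/\ell^3$ finished frames that are not failed.

Suppose some user has no delivery in $w$ consecutive finished frames. These frames contain no complete visit to that user's group, so they meet at most $g+1$ visits. The number of them that are not failed is therefore at most

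$$B=(g+1)\Big(\frac{\lceil N/g\rceil}{M}+\frac N{\ell^3}\Big)=(1+o(1))\frac N{\ln N}.$$

By Lemma 5, this event has probability at most $\Pr(\mathrm{Bin}(w,1-\gamma)\le B)$. The sum of these probabilities over $w\ge0$ is $(\lfloor B\rfloor+1)/(1-\gamma)$, the mean of a negative binomial variable.

By (1), $J_{\max}$ counts the pairs $r\le t$ for which some user has no delivery in $[r,t)$. Apply Lemma 1 with $w=\delta-1$, and then (5):

$$\mathbb E[J_{\max}]\le\Big(1+\frac{2(B+1)}{1-\gamma}\Big)V\le(2+o(1))\frac N{\ln N}J^*_{\max}.$$

## VII. Converse of Theorem 1

Fix a deterministic policy, a single cell and an integer $D\ge2$. We build the input slot by slot by simulating the policy. Every user that the policy does not select is good. The selected user is bad, unless it was bad in each of the previous $D-1$ slots, in which case it is good. This input has three properties:

- At most one user is bad in each slot.
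- No user is bad in $D$ consecutive slots.
- Online deliveries are at least $D$ slots apart, and the first is no earlier than slot $D$.

*1) Online cost.* By the third property, $a_m(t)\ge\min\{t,\,a_1(t)+(m-1)D\}$. For $t\ge ND$ this gives

$$a_m(t)\ge\min\{a_1(t),D\}+(m-1)D.$$

The smallest age $a_1$ returns to $1$ at most once in any $D$ consecutive slots, and otherwise it increases by one. So the time average of $\min\{a_1(t),D\}$ has limit inferior at least $D/2$. Consequently,

$$\liminf_{T\to\infty}\frac{J_{\rm sum}}T\ge\frac{N^2D}2,\qquad\liminf_{T\to\infty}\frac{J_{\max}}T\ge\frac{(2N-1)D}2 .$$

*2) Offline cost.* Keep the users in a queue. In each slot, serve the first good user and move it to the back. One of the first two users is always served. Hence every user behind the front is either served or advances by one place, and each user has age at most $N$ up to the time it reaches the front.

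A user stays at the front only while it is bad. During one stay, the time it has already spent there takes the values $0,1,\dots,x$ for some $x\le D-1$. These values average less than $D/2$. Both offline costs are therefore at most $T(N^2+D/2)$.

Letting $T\to\infty$ and then $D\to\infty$ gives $\eta_{\rm sum}\ge N^2$ and $\eta_{\max}\ge2N-1$. ∎

## VIII. Converse of Theorems 2 and 3

We use a single cell and random inputs. A policy with ratio $\eta$ satisfies $\mathbb E[J]\le\eta\,\mathbb E[J^*]$ for every random input. It thus suffices to bound the expected online cost for each fixed value of the policy's random bits.

If $[r,t)$ contains fewer than $m$ deliveries, then $a_m(t)>t-r$. Therefore

$$\mathbb E\,a_m(t)\ge\sum_{r=1}^t\Pr\big(\text{fewer than }m\text{ deliveries in }[r,t)\big).\tag{6}$$

Let $S_n$ be a sum of $n$ i.i.d. bounded nonnegative variables with mean $\mu>0$. Wald's identity, applied to the first $n$ with $S_n\ge m$, gives

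$$\sum_{n\ge0}\Pr(S_n<m)\ge m/\mu.\tag{7}$$

### A. Independent Inputs

As in [3], let exactly one user be good in each slot, chosen uniformly and independently. The offline schedule that serves this user keeps every expected age at most $N$. Its expected summed age is at most $N^2$.

An online policy has a delivery in each slot with conditional probability at most $1/N$. By (6) and (7), $\liminf_t\mathbb E\,a_m(t)\ge mN$. Summing over $m$ and dividing by $N^2$ gives $\eta_{\rm sum}\ge(N+1)/2$. This is the lower bound in Theorem 2(i).

### B. Permutation Inputs

Divide time into periods of $D>N$ slots. In the first $N$ slots of a period, the users are good one at a time, in a uniformly random order drawn afresh for that period. All users are bad in the other slots.

Consider the offline schedule that serves every good user. In the $x$-th slot of a period, all its ages are at most $x$ if $x>N$, and at most $x+D$ otherwise. Over a whole number of periods,

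$$J^*_{\max}\le T\Big(\frac{D+1}2+N\Big),\qquad J^*_{\rm sum}\le NT\Big(\frac{D+1}2+N\Big).\tag{8}$$

Suppose that, given the earlier periods, the number of online deliveries in a period is stochastically dominated by a fixed bounded variable with mean $\mu$. If $r$ lies $w\ge1$ periods before $t$, then $[r,t)$ meets at most $w+1$ periods. By (6) and (7),

$$\liminf_{t\to\infty}\mathbb E\,a_m(t)\ge D\sum_{n\ge2}\Pr(S_n<m)\ge D\Big(\frac m\mu-2\Big).$$

Comparing with (8) and letting $D\to\infty$, we obtain

$$\eta_{\max}\ge\frac{2N}\mu-4,\qquad\eta_{\rm sum}\ge\frac{N+1}\mu-4.\tag{9}$$

It remains to bound $\mu$. The two values are the card-guessing scores of [8].

*1) Delayed CSI.* In the $x$-th slot of a period, $x\le N$, the good user is uniform among $N-x+1$ candidates. The number of deliveries is dominated by a sum of independent Bernoulli variables with means $1/N,1/(N-1),\dots,1$. Thus $\mu=H_N$, and (9) gives the lower bound in Theorem 2(ii).

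*2) Acknowledgments.* Fix the slots of the first $k$ deliveries in the period. They determine all feedback up to the last of them, and hence the users selected in those slots. The random order agrees with these $k$ selections with probability at most $(N-k)!/N!$. A union bound over the $\binom Nk$ choices of slots shows that at least $k$ deliveries occur with probability at most $1/k!$. We may therefore take $\mu=\sum_{k=1}^N1/k!<e-1$, and (9) gives both lower bounds in Theorem 3. ∎

## IX. Conclusions and Discussions

We determined the order of the optimal competitive ratio for both the summed and the maximum AoI over adversarial channels. The deterministic ratios are known exactly, and the randomized ratios with delayed CSI are known to first order. Randomization gains a factor of order $N$ for the summed AoI. For the maximum AoI it gains a factor of order $\ln N$ with delayed CSI, and at most a constant factor with acknowledgments.

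We have not determined the leading constants in Theorem 3. The schemes for Theorem 2 require the cells to share their feedback, and our bounds on their $o(1)$ terms decay slowly. Distributed versions and sharper bounds for moderate $N$ remain open.

## Appendix: Proof of Lemma 3

### A. The Rule

Put $\kappa=\varepsilon^{-3}$ and $k=\lceil\sqrt N\rceil$. A frame consists of *blocks*. A block that begins after $s$ slots of the frame have elapsed has length $d=\lfloor N^{-5/6}s\rfloor+1$. The frame ends with the first block after which at most $\varepsilon^4N$ users have credit below $\theta$. This gives property (b).

At the start of a block, sort the users with credit below $\theta$ into classes

$$R_c=\{i:X_i<\theta,\ \lfloor\kappa X_i/\varepsilon\rfloor=c\}.$$

At most $L=2\varepsilon^{-3}$ classes are nonempty, and we discard the others. The classes stay fixed during the block, and users outside them receive $q_i=0$. Put $u_c=e^{-\varepsilon c}$ and $F=N^{2/3}d$.

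Each user in a class has a *timer* $b_i$. It is set to zero at the start of the block and increases by one at the beginning of every slot, so $b_i\le d$. Write $b(R)=\sum_{i\in R}b_i$. For a user $i\in R_c$ in cell $Q$, set

$$q_i(t)=\pi_c(t)\,\frac{b_i}{F+b(R_c\cap Q)},$$

where $\pi(t)$ is a probability distribution on the classes, specified below. This gives property (a).

After the slot, in each set $R_c\cap Q$, *reset* to zero the timers of the $k$ good users with the largest timers. If there are fewer than $k$ good users in the set, reset all of them. Let $W_c(t)$ and $W'_c(t)$ be the values of $F+b(R_c)$ before and after these resets, and put

$$\Gamma_c(t)=\ln\frac{W_c(t)}{W'_c(t)}.$$

Both values lie in $[F,\,F+Nd]\subseteq[F,\,NF]$, so $0\le\Gamma_c(t)\le\ln N$. Finally, let $\pi_c(t)$ be proportional to

$$\prod_s\Big(1+\frac{\varepsilon u_c\Gamma_c(s)}{\ln N}\Big),$$

where $s$ runs over the earlier slots of the block. The rule uses only the information allowed in the lemma.

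### B. Progress in One Block

Define the potential

$$\Phi=\sum_{i:X_i<\theta}e^{-\kappa X_i}.$$

It is nonincreasing within a frame. At the start of every block,

$$\varepsilon^4Ne^{-\kappa\theta}\le\Phi\le N.\tag{10}$$

Consider a block that is not the last of its frame, and number its slots $1,\dots,d$. Let $\Phi$ and $\Phi'$ be the potential at its start and end. Let $C$ be the sum of $h_i^*(t)$ over the slots of the block and all users. Let $C_c$ be the same sum restricted to $R_c$.

*1) The timers are controlled by the offline ages.* We claim that

$$W_c(t)\le2F+\sum_{i\in R_c}h_i^*(t).\tag{11}$$

We have $b_i(t)\le h_i^*(t)$ unless the last offline delivery to $i$ before $t$ occurred in a slot $t'$ of this block in which $i$ was not reset. In that case $b_i(t)\le h_i^*(t)+b_i(t')$. Since $i$ was good at $t'$, there were $k$ users of its class and cell that were reset at $t'$, all with timers at least $b_i(t')$. So $b_i(t')$ is at most $1/k$ times the total timer value removed from $R_c$ in that slot and cell.

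The offline schedule serves one user per slot and cell, so distinct users are charged to distinct (slot, cell) pairs. The total timer value removed during the block is at most $Nd$. The excess terms therefore sum to at most $Nd/k\le F$, which proves (11).

*2) Gain of a class.* With $W'_c(0)=F$, we have $W_c(t)=W'_c(t-1)+|R_c|$. Telescoping and $-\ln(1-x)\ge x$ give

$$\sum_t\Gamma_c(t)=\sum_t\ln\frac{W_c(t)}{W'_c(t-1)}-\ln\frac{W'_c(d)}F\ge\sum_t\frac{|R_c|}{W_c(t)}-\ln N.$$

By Cauchy–Schwarz and (11), the last sum is at least $|R_c|d^2/(C_c+2Fd)$. Moreover, $\sum_cu_c|R_c|\ge\Phi$ and $\sum_cC_c\le C$. The largest of several fractions is at least the sum of their numerators divided by the sum of their denominators. Hence

$$\max_c\,u_c\sum_t\Gamma_c(t)\ge\frac{\Phi\,d^2}{C+2LFd}-\ln N.\tag{12}$$

*3) Mixing the classes.* This is the usual multiplicative-weights bound [9]. Put $z_c(t)=u_c\Gamma_c(t)/\ln N\in[0,1]$. The logarithm of the total weight at the end of the block is at most $\ln L+\varepsilon\sum_{t,c}\pi_c(t)z_c(t)$. It is at least $\varepsilon(1-\varepsilon)\sum_tz_c(t)$ for every $c$, because $\ln(1+x)\ge x-x^2$ for $x\ge0$. Together with (12), this gives

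$$\sum_{t,c}\pi_c(t)u_c\Gamma_c(t)\ge(1-\varepsilon)\frac{\Phi\,d^2}{C+2LFd}-O_\varepsilon(\ln N).\tag{13}$$

*4) From gain to credit.* Fix a slot and a class $R_c$. For a cell $Q$, let $x_Q$ be the sum of $b_i/(F+b(R_c\cap Q))$ over the users of $R_c\cap Q$ that are reset. Then $x_Q\le\beta:=kN^{-2/3}=o(1)$.

Perform the resets one cell at a time. Just before $Q$ is processed, the current value of $F+b(R_c)$ is at least $F+b(R_c\cap Q)$. That value therefore falls by a fraction of at most $x_Q$, and

$$\Gamma_c(t)\le\sum_Q-\ln(1-x_Q)\le\frac1{1-\beta}\sum_Qx_Q.$$

Let $y_i$ be the sum of $q_i(t)$ over the slots of the block in which $i$ is reset. Multiplying the last inequality by $\pi_c(t)u_c$ and summing, we get

$$\sum_cu_c\sum_{i\in R_c}y_i\ge(1-\beta)\sum_{t,c}\pi_c(t)u_c\Gamma_c(t).\tag{14}$$

Only good users are reset, so the credit of $i$ grows by at least $y_i$. The timer values removed from one user sum to at most $d$, so $y_i\le d/F=N^{-2/3}$. At the start of the block, $e^{-\kappa X_i}\ge e^{-\varepsilon}u_c$ for $i\in R_c$. The term of $i$ in the potential thus falls by at least

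$$e^{-\varepsilon}u_c\big(1-e^{-\kappa y_i}\big)\ge e^{-\varepsilon}\big(1-\kappa N^{-2/3}\big)\kappa u_cy_i .$$

This also holds if the term disappears because the credit reaches $\theta$. Using (10), (13) and (14), we conclude that for large $N$,

$$\frac1\kappa\ln\frac\Phi{\Phi'}\ge\frac{\Phi-\Phi'}{\kappa\Phi}\ge(1-3\varepsilon)\frac{d^2}{C+2LFd}-O_\varepsilon\Big(\frac{\ln N}N\Big).\tag{15}$$

### C. Summing over a Frame

Take any frame, finished or not. Let $D$ be its length, and let $C^{\rm fr}$ be the summed offline age over its slots. We show that

$$C^{\rm fr}\ge(1-O(\varepsilon))\,\frac{D(D+1)}\varepsilon.\tag{16}$$

If $D<N^{5/6}$, this follows from $C^{\rm fr}\ge ND$.

Otherwise, every block of the frame has $d\le2N^{-5/6}D$ and $F\le2N^{-1/6}D$. Consider the blocks that begin after at least $\varepsilon D$ slots have elapsed, omitting the last block of the frame. Each has length at least $\varepsilon N^{-5/6}D$, so there are at most $N^{5/6}/\varepsilon$ of them. For large $N$, their total length is at least $(1-2\varepsilon)D$.

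Sum (15) over these blocks. By (10), the left sides add up to at most $\theta+4\varepsilon^3\ln(1/\varepsilon)$. Applying Cauchy–Schwarz to the right sides gives

$$\frac{(1-3\varepsilon)(1-2\varepsilon)^2D^2}{C^{\rm fr}+4LN^{-1/6}D^2}\le\theta+4\varepsilon^3\ln\frac1\varepsilon+O_\varepsilon\big(N^{-1/6}\ln N\big)\le\varepsilon\,(1+O(\varepsilon)).$$

This implies (16) for large $N$. Summing (16) over all frames gives $J^*_{\rm sum}\ge(1-O(\varepsilon))\,2V/\varepsilon$, which is property (c). ∎
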